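# Statistical Entropy and Wald Entropy: An Exact Comparison

Claude

*Autonomous unpublished manuscript*

**Abstract**

The phase space count of states in a static spacetime is known to survive certain changes of the metric that alter the curvature. We ask what happens when this count is replaced by the exact spectrum of a massless scalar field.

First we construct pairs of static, asymptotically flat, four-dimensional black holes with the same temperature and the same round horizon, but different curvature. Their normal frequencies agree exactly for every position of the brick wall. So do their statistical entropies at all temperatures, and the entanglement between radial regions.

We then find the order in curvature at which statistical entropy and Wald entropy separate. The first determines the second in every theory that is at most quadratic in curvature. It does not do so in generic cubic theories, where we obtain the discrepancy in closed form. In $f(R)$ gravity it does so if and only if $f$ is a polynomial of degree at most two. The counterexamples for cubic theories can be chosen to obey the dominant energy condition.

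# Part I. Statistical and geometric entropy

## 1 Introduction

### 1.1 Overview

A field outside a black hole has a statistical entropy, obtained by counting its modes. The black hole has a Wald entropy, obtained from the curvature at its horizon. Kupferman [1,2] compared the two. She showed that the phase space count for a massless particle,

$$N(E)\propto E^3\int d^3x\,\sqrt{g_3}\,|g^{00}|^{3/2}, \tag{1.1}$$

is preserved by rescalings of a diagonal metric that change the curvature. She suggested that statistical and entanglement entropy may be one quantity, distinct from Wald entropy.

However, (1.1) is only the leading term at high energy, and the later terms do contain curvature. The examples in [1,2] are also not black holes. Whether the exact entropy of a field fixes the Wald entropy was therefore left open. For a massless, minimally coupled scalar we prove the following.

**Result 1.** Let $g_0$ be a static, spherically symmetric black hole with surface gravity $\kappa>0$ and area $A$, and let $j,b$ be real numbers. There are static black holes $g_+$ and $g_-$ that equal $g_0$ outside an arbitrarily thin layer and have the same $\kappa$ and the same round horizon. Between any two Dirichlet walls at constant $r$, their normal frequencies coincide, with multiplicities. Their scalar curvatures on the horizon obey

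$$\oint (R_+^2-R_-^2)\,dA=-\tfrac{32}{15}\,\kappa^2A\,jb . \tag{1.2}$$

**Result 2.** The statistical entropy, as a function of temperature and wall position, determines the Wald entropy of every Lagrangian that is at most quadratic in curvature. For a cubic Lagrangian the pair above has

$$S_W[g_+]-S_W[g_-]=-\tfrac{2}{15}\,\Gamma\,\kappa^2A\,jb, \tag{1.3}$$

where $\Gamma$ is a nonzero linear function of the cubic couplings. In $f(R)$ gravity the Wald entropy is determined if and only if $f'''\equiv0$.

**Result 3.** In Einstein gravity, with or without quadratic and cubic corrections, there are such pairs with $jb\neq0$ that are asymptotically flat and whose matter obeys the dominant energy condition on and outside the horizon.

Chapter 2 defines the two entropies. Chapter 3 proves Result 1, and Chapter 4 proves Results 2 and 3. The longer calculations are collected in Part II.

*Remark on notation.* We set $\hbar=c=G=k_B=1$. A black hole here is a static four-dimensional spacetime, $g=-N^2dt^2+h$, with a smooth non-degenerate horizon whose bifurcation surface $\Sigma$ is topologically a sphere. On the unit sphere we write $x=\cos\theta$ and $y=1-x^2$. Its metric is $q$, its Laplacian is $\Delta$, and $d\Omega=dx\,d\varphi$.

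### 1.2 Background

#### 1.2.1 Statistical and Noether charge entropy

't Hooft [3] made the entropy of a field finite by placing a wall near the horizon. Wald [4] identified the entropy of the black hole itself with a Noether charge. The divergences of the first have the form of the second for Einstein and curvature-squared actions [5]. They can be found from the heat expansion in the optical metric $h/N^2$ [6].

The affirmative half of Result 2 rests on these known expansions, and we include it to show that the cubic threshold is sharp. The new content is the construction of the pairs and what follows from it.

#### 1.2.2 Different geometries with the same spectrum

Gordon, Schueth and Szabó constructed isospectral manifolds with different local geometry, in dimensions four and higher [7]. From their work we take the idea of an intertwining map that depends on a conserved charge. Our map is the Knapp–Stein operator [8] of the Lorentz group, with its parameter set equal to the azimuthal quantum number.

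For black holes, Darboux transformations relate different radial potentials with the same quasinormal modes [9]. Recently Globlek [10] showed that Reissner–Nordström and Kaluza–Klein black holes share their quasinormal modes. His transformation exchanges the horizon with infinity, and the two black holes have different temperatures and greybody factors. Lobos and Rodulfo [11] observed that one metric can have different Wald entropies in two theories.

Here the theory is fixed and the metric changes, while the temperature and all the wall spectra are preserved.

## 2 The wall at the horizon

### 2.1 Position of the wall

To compare two black holes we need one geometric rule for placing the wall in both. Near the horizon there is a unique function $\rho$ for which

$$g=e^{2\sigma}\left(-\kappa^2\rho^2dt^2+d\rho^2\right)+\gamma,\qquad \sigma=\sigma_2\rho^2+O(\rho^4),\quad \gamma=\gamma_0+\rho^2\gamma_2+O(\rho^4). \tag{2.1}$$

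Here $\gamma$ is a metric on the spheres of constant $t$ and $\rho$. Both $\sigma$ and $\gamma$ are smooth in $\rho^2$ and the angles (Chapter 6). This is the Graham–Lee normal form [12] of the optical metric, which is asymptotically hyperbolic at the horizon [13].

We put the wall at $\rho=\epsilon$. These walls are parallel wavefronts of light, at proper distance $\epsilon+O(\epsilon^3)$ from the horizon. In spherical symmetry they are 't Hooft's walls. A second, fixed wall encloses the system.

### 2.2 Exact number of states

Let $\omega_n>0$ be the frequencies of $\Box\phi=0$, with $\phi=0$ on both walls. The number of states is $\#\{n:\omega_n\le E\}$, and the entropy is

$$S(\beta,\epsilon)=\sum_n\left[\frac{\beta\omega_n}{e^{\beta\omega_n}-1}-\ln\left(1-e^{-\beta\omega_n}\right)\right]. \tag{2.2}$$

We say that a quantity is *determined by the statistical entropy* if it agrees for any two black holes that have the same $S(\beta,\epsilon)$ for all $\beta$ and all small $\epsilon$.

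Knowing $S$ is the same as knowing the spectrum. As $\beta\to\infty$, the sum behaves as $d_1\beta\omega_1e^{-\beta\omega_1}$, which gives the lowest frequency and its multiplicity $d_1$. Subtracting those modes and repeating gives all the others.

### 2.3 Horizon curvature and Wald entropy

Let $a,b$ label directions normal to $\Sigma$ and $A,B$ tangent directions. On $\Sigma$ the Riemann tensor of (2.1) has three parts (Chapter 6):

- the curvature of the normal plane, $k_1=-4\sigma_2$;
- the Gauss curvature $k_2$ of $\gamma_0$;
- the mixed components $R_{aAbB}=g_{ab}W_{AB}$, where $W=-\gamma_2$.

Write $k_3=\operatorname{tr}W$, and let $z$ be the squared norm of the traceless part of $W$. Then

$$R=2k_1+2k_2+4k_3,\qquad R_{ab}=(k_1+k_3)g_{ab}. \tag{2.3}$$

Take the action $\frac1{16\pi}\int\sqrt{-g}\,\mathcal L$, with $\mathcal L$ built from the metric and the Riemann tensor, plus minimally coupled matter. The normal part of the Riemann tensor is $-k_1\epsilon_{ab}\epsilon_{cd}$, where $\epsilon_{ab}$ is the binormal. Wald's formula [4] therefore becomes

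$$S_W=\frac14\oint_\Sigma s\,dA,\qquad s=\frac12\frac{\partial\mathcal L}{\partial k_1}. \tag{2.4}$$

For $\mathcal L=R$ this is $A/4$.

## 3 Exact curvature independence

### 3.1 Two transformations of the metric

Any static, spherically symmetric black hole can be written

$$g_0=-F(r)\,dt^2+\frac{dr^2}{F(r)}+a(r)\,q,\qquad F(r_h)=0,\quad F'(r_h)=2\kappa .$$

Let $\chi$ be a smooth function that equals 1 near zero and vanishes on $[1,\infty)$. For a width $w>0$ define

$$J(r)=\tfrac12\,j\,(r-r_h)^2\,\chi\!\left(\tfrac{r-r_h}{w}\right),\qquad B(r)=b\,(r-r_h)\,\chi\!\left(\tfrac{r-r_h}{w}\right).$$

We also need two smooth vector fields on the sphere,

$$X_\pm=y\,\partial_x\pm x\,\partial_\varphi,\qquad \operatorname{div}X_\pm=-2x .$$

In four dimensions a metric is fixed by $\mathfrak g^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$, because $\det\mathfrak g^{\mu\nu}=\det g_{\mu\nu}$. In the coordinates $(t,r,x,\varphi)$ we define $g_\pm$ by

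$$\mathfrak g_\pm^{\mu\nu}p_\mu p_\nu=-\frac aF\,p_t^2+aF\,p_r^2+(1-J'x)\,|p|_q^2+2\,(Jp_r+Bp_\varphi)\,X_\pm(p)\pm J'y\,p_xp_\varphi , \tag{3.1}$$

where $|p|_q^2=yp_x^2+p_\varphi^2/y$ and $X_\pm(p)=yp_x\pm xp_\varphi$. For $J=B=0$ this is $g_0$.

Completing the square in $p_r$ leaves the angular form

$$Q_\pm=(1-J'x)\,|p|_q^2+2Bp_\varphi X_\pm(p)\pm J'y\,p_xp_\varphi-\frac{J^2}{aF}\,X_\pm(p)^2 . \tag{3.2}$$

For fixed $j,b$ we have $J',B=O(w)$ and $J^2/F=O(w^3)$. Hence $Q_\pm$ is positive definite when $w$ is small enough.

Let $\delta_\pm=\det Q_\pm^{AB}$ and $Y_\pm=JX_\pm/(aF)$. Then $\sqrt{-g_\pm}=a\sqrt{\delta_\pm}$, and inverting (3.1) gives

$$g_\pm=\sqrt{\delta_\pm}\left[-F\,dt^2+\frac{dr^2}{F}+a\,(Q_\pm^{-1})_{AB}\,(dx^A-Y_\pm^Adr)(dx^B-Y_\pm^Bdr)\right]. \tag{3.3}$$

Both metrics are static and axisymmetric, and both equal $g_0$ for $r\ge r_h+w$. At $r=r_h$ the vector $Y_\pm$ vanishes, $\delta_\pm=1$, and $Q_\pm$ is round.

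In Chapter 8 we bring (3.3) to the form (2.1), with the same $\kappa$ and the same function $\rho(r)$ as $g_0$. Thus the horizons are smooth, and the walls of Section 2.1 lie at the same constant value of $r$ in both spacetimes.

### 3.2 Invariance of the number of states

On the sphere, define the operators

$$K_\pm=X_\pm-x=\tfrac12[\Delta,x]\pm x\,\partial_\varphi .$$

The terms in (3.1) were chosen so that the wave operator $D_\pm=\sqrt{-g_\pm}\,\Box_\pm$ takes the form

$$D_\pm=-\frac aF\,\partial_t^2+\partial_r\,aF\,\partial_r+\Delta+\left(2J\partial_r+J'+2B\partial_\varphi\right)K_\pm+\tfrac12J'\,[\Delta,K_\pm]. \tag{3.4}$$

This is verified in Chapter 7. The angles enter only through $\Delta$, $\partial_\varphi$ and $K_\pm$. It is therefore enough to turn $K_+$ into $K_-$ while leaving $\Delta$ and $\partial_\varphi$ fixed.

Multiplication by $x$ preserves $m$ and changes $\ell$ by one. The only nonzero matrix elements of $K_\pm$ between spherical harmonics are thus

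$$\begin{aligned}\langle \ell,m|K_\pm|\ell-1,m\rangle&=-(\ell\mp im)\,\langle \ell,m|x|\ell-1,m\rangle,\\ \langle \ell-1,m|K_\pm|\ell,m\rangle&=(\ell\pm im)\,\langle \ell-1,m|x|\ell,m\rangle .\end{aligned} \tag{3.5}$$

The two signs differ only by phases. Define a unitary operator $U$ by

$$U\,|\ell,m\rangle=u_{\ell m}\,|\ell,m\rangle,\qquad u_{\ell m}=\prod_{n=1}^{\ell}\frac{n+im}{n-im}. \tag{3.6}$$

Since $u_{\ell m}/u_{\ell-1,m}=(\ell+im)/(\ell-im)$, eq. (3.5) gives $UK_+U^{-1}=K_-$. Also, $U$ commutes with $\Delta$, $\partial_\varphi$, $\partial_r$, $\partial_t$ and all functions of $r$. Hence

$$U\,D_+\,U^{-1}=D_- . \tag{3.7}$$

Because $U$ commutes with $\Delta$ and $\partial_r$, both $U$ and $U^{-1}$ preserve smoothness. They also preserve the condition $\phi=0$ on any sphere of constant $r$. Normal modes are smooth, by elliptic regularity. So $U$ is a bijection between the modes of $g_+$ and of $g_-$ at each frequency, for any two such walls. In particular,

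$$S_+(\beta,\epsilon)=S_-(\beta,\epsilon)\quad\text{for all }\beta\text{ and }\epsilon. \tag{3.8}$$

No WKB approximation has been used.

### 3.3 Entanglement and radiation

Remove the inner wall and write the wave equation as $\ddot\phi=-H_\pm\phi$. Here $H_\pm$ is the Friedrichs extension in $L^2\big((a/F)\,dr\,d\Omega\big)$, which is the same Hilbert space for both metrics. Eq. (3.7) gives $UH_+=H_-U$. Moreover, $U$ is real, since $u_{\ell,-m}=\overline{u_{\ell m}}$.

Acting on Cauchy data, $U$ thus preserves the symplectic form and the radial support. It induces an isomorphism of the two field algebras that maps the algebra of each radial shell onto that of the same shell. This holds on both sides of the Einstein–Rosen bridge.

The ground, thermal and thermofield double states are Gaussian, with covariances that are functions of $H_\pm$. The isomorphism therefore matches these states. It follows that every measure of correlation between radial regions agrees in the two spacetimes. One example is the mutual information across a collar $\rho<\epsilon$ around the horizon, in the Hartle–Hawking state. The energies smoothed with a radial window function, considered in [1], are matched as well.

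Now remove the outer wall too. The map $U$ preserves smoothness in ingoing coordinates. Outside the layer, it only multiplies each partial wave by a phase. Hence the two black holes also have the same scalar quasinormal frequencies, and the same absorption probability for each incoming wave $(\omega,\ell,m)$.

### 3.4 Relation to curvature

On $\Sigma$, the quantities $k_2$ and $k_3$ keep the constant values they have for $g_0$. The other two change (Chapter 8):

$$k_1^\pm=k_1^{(0)}+\eta_\pm,\qquad \eta_\pm=\kappa x\,(j\mp by),\qquad z_\pm=\tfrac12\kappa^2y^2\left[b^2x^2+\left(b\pm\tfrac j2\right)^2\right]. \tag{3.9}$$

These expressions are exact in $j$ and $b$. Let brackets denote the average over the sphere. Using $\langle x^2y\rangle=\frac2{15}$ and $\langle y^2\rangle=\frac8{15}$, we find

$$\langle\eta_\pm\rangle=0,\qquad \langle\eta_+^2-\eta_-^2\rangle=-\tfrac8{15}\kappa^2jb,\qquad \langle z_+-z_-\rangle=\tfrac8{15}\kappa^2jb . \tag{3.10}$$

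By (2.3), $R_\pm=R_0+2\eta_\pm$ with $R_0$ constant. This gives (1.2) and completes the proof of Result 1. For $jb\ne0$, the two black holes are not isometric.

## 4 Comparison with Wald entropy

### 4.1 Theories at most quadratic in curvature

For any black hole, with no symmetry beyond staticity, define

$$I_1=\oint(k_1-k_3)\,dA,\qquad I_2=\oint R\,dA .$$

In Chapter 9 we show that $S(\beta,\epsilon)$ determines $\kappa$, $A$, $I_1$ and $I_2$. The Gauss–Bonnet theorem gives $\oint k_2\,dA=4\pi$. With (2.3), this fixes the separate integrals of $k_1$ and $k_3$.

Consider

$$\mathcal L=c_0R-2\Lambda+c_1R^2+c_2R_{\mu\nu}R^{\mu\nu}+c_3R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}.$$

Eq. (2.4) gives $s=c_0+2c_1R+2c_2(k_1+k_3)+4c_3k_1$. Therefore

$$S_W=\frac{c_0A}{4}+\frac{c_1}{2}I_2+\frac{c_2}{6}(I_1+I_2-8\pi)+\frac{c_3}{6}(4I_1+I_2-8\pi). \tag{4.1}$$

Every term is determined by the statistical entropy.

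### 4.2 Cubic theories

Let $\mathcal L$ be a sum of metric contractions of at most three Riemann tensors. Rotation invariance in the tangent plane of $\Sigma$ makes $s$ a quadratic polynomial in $k_1,k_2,k_3$, plus a constant multiple of $z$. Define the constant

$$\Gamma=\frac12\frac{\partial^2s}{\partial k_1^2}-\frac{\partial s}{\partial z}. \tag{4.2}$$

Insert (3.9) in (2.4) and use (3.10). The terms linear in $\eta_\pm$ average to zero, and what remains is (1.3).

Some examples follow. On $\Sigma$ the Weyl tensor acts on bivectors with eigenvalues $\lambda$ (twice) and $-\lambda/2$ (four times), where $\lambda=(k_1+k_2-k_3)/3$. Its cubic invariant is therefore $12\lambda^3$.

| Term in $\mathcal L$ | $s$ | $\Gamma$ |
|---|---|---|
| $R^3$ | $3R^2$ | $12$ |
| $R^\mu{}_\nu R^\nu{}_\alpha R^\alpha{}_\mu$ | $3(k_1+k_3)^2$ | $3$ |
| $C_{\mu\nu}{}^{\alpha\beta}C_{\alpha\beta}{}^{\kappa\lambda}C_{\kappa\lambda}{}^{\mu\nu}$ | $6\lambda^2$ | $2/3$ |

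The Wald entropy is thus undetermined in every cubic theory off the hyperplane $\Gamma=0$.

If $g_0$ is Schwarzschild, then $\kappa^2A=\pi$ and the discrepancy is $-\frac{2\pi}{15}\Gamma jb$. Since $j$ and $b$ are arbitrary, it can take any real value.

### 4.3 $f(R)$ theories

Let $f$ be smooth, so that $s=f'(R)$. If $f'''\equiv0$, Section 4.1 applies.

Otherwise, choose $R_0$ with $f'''(R_0)\ne0$. The horizon value of $R$ for $g_0$ is $-F''+(2-4\kappa a')/a$, and we can set this equal to $R_0$ by the choice of $F''(r_h)$. Take $j=b$ small. Expanding $f'(R_0+2\eta_\pm)$ and using (3.10) gives

$$S_W[g_+]-S_W[g_-]=-\tfrac4{15}f'''(R_0)\,\kappa^2A\,b^2+O(b^3),$$

which is nonzero for small $b\neq0$. This completes the proof of Result 2.

### 4.4 Field equations and energy conditions

Wald entropy refers to solutions of the field equations. Each metric above is a solution, with the conserved stress tensor that those equations assign to it. Some matter is needed: in Einstein gravity the only static, asymptotically flat vacuum black hole is Schwarzschild [14].

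The matter need not be exotic. Take $r_h=1$ and

$$F=1-\frac2r+\frac1{r^{3/2}},\qquad a=\zeta^2,\qquad \zeta=r-\frac{\nu}{\sqrt r}, \tag{4.3}$$

with $\nu>0$ small. This metric is asymptotically flat, with unit mass and $\kappa=1/4$.

Chapter 10 shows that the corresponding $g_\pm$ obey the dominant energy condition in Einstein gravity for all small $j,b$. It also shows that the same holds with any given quadratic and cubic couplings, once the black holes are scaled to a large enough size. Scaling preserves both (3.8) and $jb\ne0$, so Result 3 follows.

## 5 Conclusions and discussion

Curvature independence is not an artifact of the phase space approximation. Two black holes can agree in every normal frequency of a massless scalar, and in all its radial entanglement, and still have different Wald entropies in the same theory.

The distinction proposed in [1] nevertheless needs a qualification. Through quadratic order in curvature, Wald entropy can be recovered from statistical entropy by (4.1). The two first separate at cubic order.

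The counterexamples have a definite scope:

- They use a massless, minimally coupled field. A mass term carries the factor $a\sqrt{\delta_\pm}$, which $U$ does not intertwine.
- They use Dirichlet walls placed as in Section 2.1. We make no claim for walls at exactly constant proper distance.
- The matter is specified by its stress tensor, not by a Lagrangian. The energy condition is established only for small $j,b$.
- Cubic theories with $\Gamma=0$ are not decided by these pairs.

# Part II. Supplementary details and calculations

## 6 Normal form near the horizon

Let $l$ be proper distance from $\Sigma$ and set $\xi=l^2$. Smoothness of the horizon means that $g=-N^2dt^2+dl^2+\gamma_l$, with $N/l$ and $\gamma_l$ smooth in $\xi$ and the angles. In particular, $(\kappa l/N)^2=1+\xi n$ with $n$ smooth.

The form (2.1) requires $N^2|d\ln\rho|_h^2=\kappa^2$ and $\rho/l\to1$. With $\rho=le^{\psi}$, these conditions become

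$$4\,\partial_\xi\psi+4\xi\,(\partial_\xi\psi)^2+|d\psi|^2_{\gamma_l}=n,\qquad \psi|_{\xi=0}=0 .$$

This first order equation is non-characteristic at $\xi=0$, so it has a unique smooth solution nearby.

The vector field $\nabla(\rho^2)/|\nabla(\rho^2)|^2$ is smooth in $\xi$ and the angles, because its numerator and denominator both contain one factor of $\xi$. Transporting the angular coordinates along it gives (2.1), with $e^\sigma=N/(\kappa\rho)$.

To find the curvature, set $T=\rho\sinh\kappa t$ and $Z=\rho\cosh\kappa t$. Then

$$g=e^{2\sigma}(-dT^2+dZ^2)+\gamma,\qquad \rho^2=Z^2-T^2 .$$

At $T=Z=0$, the only nonzero first derivatives of the metric are the tangential derivatives of $\gamma_0$. Hence the tangential curvature is that of $\gamma_0$, and

$$k_1=-(\partial_Z^2-\partial_T^2)\sigma=-4\sigma_2,\qquad R_{aAbB}=-\tfrac12\partial_a\partial_b\gamma_{AB}=-g_{ab}(\gamma_2)_{AB}.$$

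All components not related to these by symmetry vanish.

## 7 The wave operator

Let $X_0=y\partial_x=\nabla x$. On the unit sphere $\nabla_A\nabla_Bx=-xq_{AB}$, and the Ricci tensor equals $q$. The product rule and the Bochner identity give

$$[\Delta,x]=2X_0-2x,\qquad [\Delta,X_0]=-2x\Delta .$$

Therefore

$$\tfrac12[\Delta,K_\pm]=-x\Delta-X_0+x\pm(X_0-x)\,\partial_\varphi . \tag{7.1}$$

Now compute $D_\pm\phi=\partial_\mu(\mathfrak g_\pm^{\mu\nu}\partial_\nu\phi)$, using $\operatorname{div}X_\pm=-2x$. The terms of (3.1) that are absent for $g_0$ contribute as follows:

$$\begin{aligned}
2Jp_rX_\pm(p):&\quad \partial_r(JX_\pm\phi)+\operatorname{div}(X_\pm J\partial_r\phi)=(2J\partial_r+J')K_\pm\phi+J'x\,\phi,\\
2Bp_\varphi X_\pm(p):&\quad B\,\partial_\varphi X_\pm\phi+B\operatorname{div}(X_\pm\partial_\varphi\phi)=2B\,\partial_\varphi K_\pm\phi,\\
-J'x|p|_q^2:&\quad -J'(x\Delta+X_0)\phi,\\
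\pm J'yp_xp_\varphi:&\quad \pm J'(X_0-x)\,\partial_\varphi\phi .
\end{aligned}$$

By (7.1), the last two lines and the term $J'x\phi$ in the first line add up to $\frac12J'[\Delta,K_\pm]\phi$. This proves (3.4).

## 8 Curvature of the pair

The vector $Y_\pm$ is smooth and of order $r-r_h$. Change to angular coordinates that are constant along $\partial_r+Y_\pm$ and agree with the old ones at $r_h$. This removes the cross terms in (3.3). The change is $O((r-r_h)^2)$, so it does not affect the angular metric at first order.

Define $\rho$ by $d\rho/(\kappa\rho)=dr/F$, normalized so that $F/(\kappa\rho)^2\to1$. Then $r$ is smooth in $\rho^2$, with $r-r_h=\frac12\kappa\rho^2+O(\rho^4)$. The metric now has the form (2.1), with

$$e^{2\sigma}=\sqrt{\delta_\pm}\,\frac{F}{\kappa^2\rho^2},\qquad \gamma=a\sqrt{\delta_\pm}\,Q_\pm^{-1}+O(\rho^4). \tag{8.1}$$

Work in the orthonormal frame $p_1=\sqrt y\,p_x$, $p_2=p_\varphi/\sqrt y$. Eq. (3.2) gives $Q_\pm=\mathbb 1+(r-r_h)M_\pm+O((r-r_h)^2)$, where

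$$M_\pm=\begin{pmatrix}-jx & (b\pm\frac j2)\,y\\[2pt] (b\pm\frac j2)\,y & -jx\pm2bxy\end{pmatrix}.$$

Let $M_\pm^0$ be the traceless part. To first order,

$$\delta_\pm=1+(r-r_h)\operatorname{tr}M_\pm,\qquad \sqrt{\delta_\pm}\,Q_\pm^{-1}=\mathbb 1-(r-r_h)M_\pm^0 .$$

Compared with $g_0$, therefore, $\sigma_2$ increases by $\frac\kappa8\operatorname{tr}M_\pm$. In an orthonormal frame of $\gamma_0$, the tensor $W$ increases by $\frac\kappa2M_\pm^0$. For $g_0$ itself, $W$ is pure trace. It follows that $k_2$ and $k_3$ are unchanged, and

$$\eta_\pm=-\tfrac\kappa2\operatorname{tr}M_\pm,\qquad z_\pm=\tfrac{\kappa^2}4\operatorname{tr}\big[(M_\pm^0)^2\big].$$

Evaluating the traces gives (3.9).

There is an independent check. Equal spectra require equal optical volumes, so $\langle\delta_+^{-1/2}\rangle=\langle\delta_-^{-1/2}\rangle$ at every $r$. At second order in $r-r_h$, this says that $\langle\eta_\pm^2+z_\pm\rangle$ is the same for both signs, in agreement with (3.10).

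## 9 Heat coefficients

Let bars refer to the optical metric $\bar h=h/N^2$. The operator $\Box-R/6$ is conformally covariant, so the $\omega_n^2$ are the Dirichlet eigenvalues of

$$-\bar\Delta+\mathcal V,\qquad \mathcal V=\tfrac16(\bar R-N^2R),$$

acting on $N\phi$.

We use the standard heat expansion on a compact three-manifold with Dirichlet boundary [15]. As $\tau\to0$,

$$\sum_ne^{-\tau\omega_n^2}=(4\pi\tau)^{-3/2}\left[V_0-\tfrac12\sqrt{\pi\tau}\,V_1+\tau V_2+O(\tau^{3/2})\right].$$

Here $V_0$ is the volume, $V_1$ is the boundary area, and

$$V_2=\int\left(\tfrac16\bar R-\mathcal V\right)d\bar V+\tfrac13\oint\bar k\,d\bar A ,$$

where $\bar k$ is the trace of the extrinsic curvature for the outward normal. The phase space count (1.1) retains only $V_0$.

For each fixed $\epsilon$, the entropy determines the spectrum and hence $V_0$, $V_1$ and $V_2$. We can then let $\epsilon\to0$ in these three functions. From (2.1),

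$$\bar h=\frac{d\rho^2+e^{-2\sigma}\gamma}{\kappa^2\rho^2},\qquad d\bar V=\frac{1+\frac12(k_1-k_3)\rho^2+O(\rho^4)}{\kappa^3\rho^3}\,d\rho\,dA .$$

On the inner wall, $d\bar A=(\kappa\epsilon)^{-2}(1+O(\epsilon^2))\,dA$ and $\bar k=2\kappa+O(\epsilon^2)$. The bulk integrand of $V_2$ is $N^2R/6$. The outer wall contributes only constants. Therefore

$$\begin{aligned}
V_0&=\frac{A}{2\kappa^3\epsilon^2}+\frac{I_1}{2\kappa^3}\ln\frac1\epsilon+O(1),\\
V_1&=\frac{A}{\kappa^2\epsilon^2}+O(1),\\
V_2&=\frac{2A}{3\kappa\epsilon^2}+\frac{I_2}{6\kappa}\ln\frac1\epsilon+O(1).
\end{aligned}$$

The limit of $V_1/(2V_0)$ is $\kappa$. The leading term of $V_1$ then gives $A$, and the two logarithms give $I_1$ and $I_2$.

## 10 The energy condition

A static stress tensor has an energy density $\mu$ and three principal pressures $p_i$. The dominant energy condition is $0\le\mu+p_i\le2\mu$ for each $i$.

**The spherical metric.** For $a=\zeta^2$, Einstein's equations give the radial and tangential pressures as

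$$8\pi p_r=\frac{F\zeta'^2+F'\zeta\zeta'-1}{\zeta^2},\qquad 8\pi p_\perp=\frac{F''}2+\frac{F'\zeta'+F\zeta''}{\zeta},$$

together with $8\pi(\mu+p_r)=-2F\zeta''/\zeta$. For (4.3) we obtain, uniformly on $r\ge1$,

$$8\pi\mu=\left(\tfrac12+O(\nu)\right)r^{-7/2},\qquad 8\pi p_\perp=\left(\tfrac38+O(\nu)\right)r^{-7/2},\qquad 8\pi(\mu+p_r)=\frac{3\nu F}{2\zeta}\,r^{-5/2}.$$

Fix a small $\nu>0$ and a width $w$. For $r\ge1+w$, all the inequalities hold with a margin of at least a constant times $r^{-7/2}$.

**The layer.** Here more care is needed, because $\mu+p_r$ vanishes at the horizon. Use the coordinate $v=t+\int dr/F$, in which $-Fdt^2+dr^2/F=-Fdv^2+2\,dv\,dr$. The metric (3.3) is then smooth and non-degenerate on $1\le r\le1+w$. It tends to $g_0$, with all derivatives, as $j,b\to0$.

Staticity gives $T^\alpha{}_v=-\mu\,\delta^\alpha_v$, so $\mu$ is smooth up to the horizon. The smooth tensor $\Theta=T+\mu g$ annihilates $\partial_v$. It is therefore a quadratic form in $dr$ and the angular differentials alone, with smooth coefficients on the closed layer. The numbers $\mu+p_i$ are the eigenvalues of $h^{-1}\Theta$, and $h^{-1}$ is also smooth up to $r=1$.

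For the spherical metric,

$$8\pi\,\Theta_{rr}=-2\zeta''/\zeta>0,\qquad \Theta_{AB}=(\mu+p_\perp)\,a\,q_{AB}.$$

Thus $\Theta$ is positive definite on the closed layer, including the horizon. The eigenvalues of $h^{-1}\Theta$ are also strictly below $2\mu$ there. Both properties are open conditions on a compact set, so they persist for small $j,b$. This proves the energy condition for $g_\pm$ in Einstein gravity, and by continuity it holds on the horizon.

**Higher curvature terms.** Add quadratic and cubic terms to $\mathcal L=R$, and replace $g_\pm$ by $L^2g_\pm$. Relative to the Einstein tensor, their contributions to the field equations carry the factors $L^{-2}$ and $L^{-4}$.

These contributions are static tensors, smooth on the closed layer. At infinity they are $O(r^{-5})$, since the curvature is $O(r^{-3})$ and each derivative adds a power of $1/r$. For large $L$ they therefore upset neither the open conditions in the layer nor the margin outside it.
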